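\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\cK{\mathcal K}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\re{\operatorname{Re}}

\title{Optimal sum-of-exponentials approximations for the heat kernel in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how many terms $we^{-st-z|x|}$ are needed to
approximate the heat kernel with precision $\epsilon$ for all $x\in\bbR^d$ and
$\delta\le t\le T$. For each $d\ge2$, the least number is of exact order
$\log(\frac T\delta)\log^2(\frac1\epsilon)$. The approximation of Jiang,
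Greengard and Wang uses on the order of $\log^2(\frac T\delta)$ terms at fixed
precision. We also find the exact order of growth in $d$. Our construction
minimizes the number of terms, the number of temporal exponents and the number
of spatial exponents simultaneously, up to absolute constants. In one
dimension, the least number of terms is asymptotic to
$\frac4{\pi^2}\log(\frac T\delta)\log(\frac1\epsilon)$. The lower bounds allow
arbitrary complex weights and exponents.
\end{abstract}

\section{Introduction}

Potential theory reduces boundary value problems for the heat equation
$U_t=\Delta U$ in $\bbR^d$ to Volterra equations involving the kernel
\[
G_d(r,t)=(4\pi t)^{-d/2}e^{-r^2/(4t)},\qquad r=|x|.
\]
Most of the cost of solving them lies in history integrals such as
\begin{equation}\label{history}
D_H(\sigma)(x,t)=\int_0^{t-\delta}\!\!\int_\Gamma
\frac{\partial}{\partial n_y}G_d(|x-y|,t-\tau)\,\sigma(y,\tau)\,ds_y\,d\tau ,
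\end{equation}
where $\Gamma$ is the boundary and $\sigma$ is a density on it. These can be
updated by recurrence once the kernel is replaced by a sum
\begin{equation}\label{sum}
S(r,t)=\sum_{k=1}^N w_ke^{-s_kt}e^{-z_kr},\qquad w_k,s_k,z_k\in\bbC .
\end{equation}
We call $S$ an \emph{$\epsilon$-approximation} of $G_d$ if
\begin{equation}\label{approx}
|G_d(r,t)-S(r,t)|\le\epsilon\,G_d(0,t),\qquad r\ge0,\quad\delta\le t\le T.
\end{equation}
Three numbers measure its cost: the number $N$ of terms, the number $M_t$ of
distinct $s_k$, and the number $M_x$ of distinct $z_k$. Throughout, we assume
that $T\ge2\delta>0$ and $0<\epsilon\le1/10$, and we write
\[
\ell=\log(T/\delta),\qquad L=\log(1/\epsilon),\qquad a=d/2 .
\]

Jiang, Greengard and Wang \cite{jgw} proved that $N=O(\ell(L+\log\ell))$
suffices for $d=1$, using the hyperbolic contours of \cite{lps}. For $d\ge2$
they multiplied this sum by the Beylkin--Monz\'on approximation \cite{bm2} of
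$t^{-(d-1)/2}$ and obtained
\begin{equation}\label{old}
N,\ M_t=O\bigl(\ell(L+\log\ell)\cdot L(\ell+L)\bigr);
\end{equation}
see also the survey \cite{survey}. (Their error is measured against $t^{-d/2}$,
which rescales $\epsilon$ when $d$ is fixed.) Even with $O(\ell L)$ terms in
each factor, such a product gives only $O(\ell^2L^2)$.

Several neighboring problems have been studied. Weideman and Trefethen
\cite{wt} optimized the parameters of the contours. Jiang and Greengard
\cite{jg} and Gao, Liang and Xu \cite{glx} found short sums for the Gaussian at
a single time. Greengard and Lin \cite{gl} discretized the Fourier integral for
$G_d$ on dyadic intervals, with a number of modes that grows with the size of
the domain. Oblivious convolution quadrature \cite{sll} needs only
logarithmically many history modes, but it uses a different expansion on each
of several time windows. For $d\ge2$, its spatial factors are Green's functions
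that are singular at $r=0$. Best approximation of powers of one variable by
real exponentials was studied by Braess and Hackbusch \cite{bh}, and Darrow
\cite{darrow} recently found the sharp rate on a half-line. We know of no
earlier lower bound for the two-variable problem \eqref{approx} beyond what
follows by restricting it to a line.

In this paper, we find the exact order of the least possible number $N_d^*$ of
terms in an $\epsilon$-approximation. For all $\delta$, $T$ and $\epsilon$ as
above,
\begin{equation}\label{main}
N_1^*\asymp\ell L,\qquad\qquad N_d^*\asymp\ell L^{3/2}\sqrt{L+d}\quad(d\ge2),
\end{equation}
where $\asymp$ denotes equality up to absolute constant factors. In particular,
$N_d^*$ is of order $\ell L^2$ in every fixed dimension $d\ge2$. The sums that
attain \eqref{main} also satisfy
\begin{equation}\label{modes}
M_t\asymp\ell\sqrt{L(L+d)},\qquad\qquad M_x\asymp\ell L,
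\end{equation}
and no $\epsilon$-approximation has $M_t$ or $M_x$ of smaller order. In one
dimension we obtain the constant as well:
\begin{equation}\label{sharp}
N_1^*=\Bigl(\frac4{\pi^2}+o(1)\Bigr)\ell L\qquad\text{as }\min(\ell,L)\to\infty .
\end{equation}
The upper bounds for $d=1$ come from the known contour method. The new results
are the construction for $d\ge2$ and the lower bounds.

Section~\ref{sec:prelim} contains five elementary lemmas. The upper bounds in
\eqref{main}--\eqref{sharp} are proved in Section~\ref{sec:upper} and the lower
bounds in Section~\ref{sec:lower}. Section~\ref{sec:appl} returns to the
evaluation of \eqref{history}. Unless stated otherwise, $c$ and $C$ denote
positive absolute constants, which may change from line to line.

\section{Analytical preliminaries}\label{sec:prelim}

The first two lemmas are used in the constructions.

\begin{lemma}\label{trap}
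\emph{[Theorem 5.1 in \cite{tw}.]}
Let $F$ be holomorphic in the strip $|\operatorname{Im}u|<\beta$ and tend to
zero uniformly there as $|u|\to\infty$. If $\int_\bbR|F(x+iy)|\,dx\le M$ for
all $|y|<\beta$, then for every $h>0$
\[
\Bigl|h\sum_{k\in\mathbb Z}F(kh)-\int_\bbR F\Bigr|\le\frac{2M}{e^{2\pi\beta/h}-1}.
\]
\end{lemma}

\begin{lemma}\label{interp}
Let $0<q<1$, and let $l_1,\dots,l_n$ be the Lagrange polynomials for the nodes
$\zeta_k=\zeta_0+qRe^{2\pi ik/n}$. If $F$ is holomorphic and bounded by $M$ in
the disk $|\zeta-\zeta_0|\le R$, then for $|\zeta-\zeta_0|\le q^2R$
\[
\sum_k|l_k(\zeta)|\le\frac1{1-q},\qquad
\Bigl|F(\zeta)-\sum_kF(\zeta_k)l_k(\zeta)\Bigr|\le\frac{2Mq^n}{(1-q)^2}.
\]
\end{lemma}

\begin{proof}
Take $\zeta_0=0$. Then $l_k(\zeta)=\frac1n\sum_{m=0}^{n-1}(\zeta/\zeta_k)^m$,
which gives the first bound. The Taylor polynomial of degree $n-1$ is reproduced
exactly, and it differs from $F$ by at most $Mq^n/(1-q)$ for $|\zeta|\le qR$.
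This gives the second.
\end{proof}

The remaining lemmas are needed for the lower bounds. For $a\ge1/2$, let
\[
\phi_a(u)=(\cosh(u/2))^{-a},\qquad b_a=\int_\bbR\phi_a(u)\,du .
\]
The function $\phi_a$ is even and log-concave, and
$e^{-au^2/8}\le\phi_a(u)\le(1+u^2/8)^{-a}$. Hence, for $h>0$ and $j\in\mathbb Z$,
\begin{equation}\label{phi}
b_a\ge a^{-1/2},\quad
\sum_{i\in\mathbb Z}\phi_a(ih)\le1+\frac{b_a}h,\quad
\phi_a(jh)\le\Bigl(1+\frac{h^2}8\Bigr)^{-a|j|}.
\end{equation}

\begin{lemma}\label{toep}
Every eigenvalue of a finite Toeplitz matrix $\mathsf T=[\phi_a((i-j)h)]$ is at
least $h^{-1}b_ae^{-\psi(\pi/h)}$, where
\[
\psi(\omega)=\log\Bigl(1+\frac{4\omega^2}{a^2}\Bigr)
+\min\Bigl(\pi\omega,\frac{2\omega^2}a\Bigr)\le10\min\Bigl(\omega,\frac{\omega^2}a\Bigr).
\]
\end{lemma}

\begin{proof}
By the beta integral and the product formula for the gamma function,
\[
\hat\phi_a(\omega)=\int_\bbR\phi_a(u)e^{-i\omega u}du
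=\frac{2^a|\Gamma(\frac a2+i\omega)|^2}{\Gamma(a)}
=b_a\prod_{m\ge0}\Bigl(1+\frac{\omega^2}{(m+\frac a2)^2}\Bigr)^{-1}.
\]
This is positive and decreases with $|\omega|$. By Poisson summation, the symbol
of $\mathsf T$ is $h^{-1}\sum_m\hat\phi_a((x+2\pi m)/h)\ge h^{-1}\hat\phi_a(\pi/h)$.
To finish, keep the factor $m=0$ of the product, and bound the others using
\[
\sum_{m\ge1}\log\Bigl(1+\frac{\omega^2}{(m+\frac a2)^2}\Bigr)
\le\int_{a/2}^\infty\log\Bigl(1+\frac{\omega^2}{x^2}\Bigr)dx
\le\min\Bigl(\pi\omega,\frac{2\omega^2}a\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{rank}
Let $U$ and $E$ be $p\times p$ matrices with $|\det U|\ge\alpha^p$ and
$\|U\|\,\|E\|<\alpha^2$ in the spectral norm, where $\alpha>0$. Then
$\operatorname{rank}(U+E)>p/2$.
\end{lemma}

\begin{proof}
Since $\alpha\le\|U\|$, we have $\|E\|\le\|U\|$. If the rank is $k\le p/2$, then
at most $k$ singular values of $U$ exceed $\|E\|$. Thus
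$|\det U|\le\|U\|^k\|E\|^{p-k}\le(\|U\|\|E\|)^{p/2}<\alpha^p$, a contradiction.
\end{proof}

\begin{lemma}\label{circles}
Let $\mathcal E_\rho=\{\frac12(w+w^{-1}):1\le|w|\le\rho\}$, so that
$\mathcal E_1=[-1,1]$. Let $F$ be holomorphic near $\mathcal E_9^p$, and let
$M_\rho$ be the maximum of $|F|$ on $\mathcal E_\rho^p$. Then $M_3^2\le M_1M_9$.
\end{lemma}

\begin{proof}
By the maximum principle, $M_3$ is attained at a point with coordinates
$\frac12(3\omega_k+(3\omega_k)^{-1})$, where $|\omega_k|=1$. Replace $3$ by $w$
in all coordinates, and apply Hadamard's three-circles theorem in
$1\le|w|\le9$.
\end{proof}

\section{Sum-of-exponentials approximation of the heat kernel}\label{sec:upper}

We begin with one dimension. To keep track of cancellation, we write
$S^\#(r,t)=\sum_k|w_ke^{-s_kt-z_kr}|$. The following theorem is the contour
method of \cite{jgw,lps,wt}, carried out in the square root of the Laplace
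variable.

\begin{theorem}\label{upper1}
Let $0<\kappa\le L$, $0<\beta<\pi/8$ and $b=\cos(\frac\pi4+2\beta)$. Then $G_1$
has an $\epsilon$-approximation with $S^\#\le Ce^\kappa G_1(0,t)$ and
\begin{equation}\label{count1}
N\le1+\frac{L+\kappa/2+\log(5/\sqrt b)}{2\pi\beta}\Bigl(\ell+\log\frac{36L}\kappa\Bigr).
\end{equation}
In particular, $N_1^*\le C\ell L$, and $N_1^*\le(4/\pi^2+o(1))\ell L$ as
$\min(\ell,L)\to\infty$.
\end{theorem}

\begin{proof}
Let $\mu=\sqrt{\kappa/T}$, $z(u)=\mu\sin(\frac\pi8+iu)$ and
\[
F(u)=\frac{\mu}{2\pi}\cos\Bigl(\frac\pi8+iu\Bigr)e^{z(u)^2t-z(u)r}.
\]
For $u=x+iy$ with $-\beta\le y\le\pi/8$, put $\alpha=\pi/8-y$. Then $\re z\ge0$
and $\re z^2=\mu^2(\sin^2\alpha-\cos2\alpha\sinh^2x)$, so that
\[
|F(x+iy)|\le\frac{\mu\cosh x}{2\pi}\,e^{\kappa/2}e^{-b\mu^2t\sinh^2x}.
\]
The integral of the right side is $e^{\kappa/2}b^{-1/2}G_1(0,t)$. On the line
$y=\pi/8$, the substitution $\xi=\mu\sinh x$ turns $\int F$ into
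$\frac1{2\pi}\int e^{-\xi^2t-i\xi r}d\xi=G_1(r,t)$. By Cauchy's theorem,
$\int_\bbR F=G_1(r,t)$ as well. Choose $h$ and $u_0$ by
\[
2\pi\beta/h=L+\kappa/2+\log(5/\sqrt b),\qquad 2u_0=\ell+\log(36L/\kappa),
\]
so that $h<1$. Let $S=h\sum_{|kh|\le u_0}F(kh)$, which satisfies \eqref{count1}.
By Lemma~\ref{trap}, the untruncated sum has error at most
$\frac\epsilon2G_1(0,t)$.

For real $x$ and $X=\mu\sqrt t\cosh x$, the formula for $\re z^2$ gives
\begin{equation}\label{major}
|F(x)|\le e^\kappa Xe^{-X^2/\sqrt2}\,G_1(0,t).
\end{equation}
If $|x|>u_0$, then $X\ge3\sqrt L\,e^{|x|-u_0}$, and therefore
$Xe^{-X^2/\sqrt2}\le e^{-X^2/2}\le\epsilon^{9/2}e^{-9(|x|-u_0)}$. The omitted
terms thus contribute at most $3\epsilon^{7/2}G_1(0,t)\le\frac\epsilon2G_1(0,t)$.
The bound on $S^\#$ also follows from \eqref{major}, since the integral and the
total variation of $x\mapsto Xe^{-X^2/\sqrt2}$ are at most $C$. For the last two
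claims, take $\kappa=\gamma L$ and $\beta=(1-\gamma)\pi/8$, first with
$\gamma=1/2$ and then with $\gamma$ arbitrarily small.
\end{proof}

\subsection{Heat kernels in higher dimensions}

The product construction of \cite{jgw} pairs every temporal scale with every
spatial scale. We instead deform the Fourier integral so that each frequency
shell carries one temporal scale and one spatial scale, and then interpolate on
each shell.

\begin{theorem}\label{upperd}
For every $d\ge2$, the kernel $G_d$ has an $\epsilon$-approximation with
\[
N\le C\ell L^{3/2}\sqrt{L+d},\qquad M_t\le C\ell\sqrt{L(L+d)},\qquad M_x\le C\ell L
\]
and $S^\#\le C\epsilon^{-1/4}G_d(0,t)$. If $d\ge3$, its error is at most
$\epsilon\min(1,\sqrt t/r)\,G_d(0,t)$.
\end{theorem}

\begin{proof}
Let $1\le\kappa\le L$; the theorem corresponds to $\kappa=L$. Let $A\ge1$ be a
large absolute constant, to be fixed in Step 4. Set
\[
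\theta=\frac1{250}\sqrt{\frac\kappa{\kappa+d}},\qquad
\rho_j=(1+\theta)^j\sqrt{\frac{\kappa+d}{250\,T}},\qquad
K=\frac1\theta\min\Bigl(1,\sqrt{\frac{2AL}{\kappa+d}}\Bigr).
\]
Note that $1\le K\le250\min(\sqrt{1+d},\sqrt{2AL/\kappa})$. Let
$n=\lceil AK^3L\rceil$, and let $J$ be the least integer with
$\rho_J^2\delta\ge d+AL$.

\emph{Step 1: the integral.} Start from
$G_d=(2\pi)^{-d}\int_{\bbR^d}e^{-|\xi|^2t+i\xi_1r}d\xi$. For fixed
$\xi_2,\dots,\xi_d$, move $\xi_1$ to $\xi_1+i\theta p$, where
$p=\max(|\xi|,\rho_0)$. Cauchy's theorem applies because $\theta<1$, and it gives
\begin{equation}\label{rep}
G_d(r,t)=(2\pi)^{-d}\int_{\bbR^d}e^{-st-zr}\,(1+i\theta\,\partial_1p)\,d\xi,
\end{equation}
where $|\partial_1p|\le1$ and
\[
s=|\xi|^2-\theta^2p^2+2i\theta p\xi_1,\qquad z=\theta p-i\xi_1 .
\]
Let $\Omega_0=\{|\xi|\le\rho_0\}$ and $\Omega_j=\{\rho_{j-1}<|\xi|\le\rho_j\}$
for $j\ge1$. We shall integrate only over
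$\Omega=\{|\xi|\le\rho_J,\ |\xi_1|\le K\theta|\xi|\}$.

\emph{Step 2: interpolation.} On $\Omega_j$ we have $|s-c_j|\le R_j$, where
\[
(c_0,R_0,t_0)=(0,\,2\rho_0^2,\,0),\qquad
(c_j,R_j,t_j)=(\rho_j^2,\,5\theta\rho_j^2,\,a/\rho_j^2)\quad(j\ge1).
\]
For $\xi\in\Omega_j$, put
\[
X=t|\xi|^2,\qquad W=\exp(\theta^2p^2t+5R_j|t-t_j|),\qquad Y=e^{-\theta|\xi|r/24}.
\]
The function $\zeta\mapsto e^{-\zeta t+(\zeta-s)t_j}=e^{-st}e^{-(\zeta-s)(t-t_j)}$
is bounded by $e^{-X}W$ for $|\zeta-c_j|\le4R_j$. Apply Lemma~\ref{interp} to it
with $q=1/2$, and evaluate at $\zeta=s$. We obtain a sum
$P=\sum_{k=1}^n\alpha_k(\xi)e^{-s_{jk}t}$, whose coefficients do not depend on
$t$, with
\[
|e^{-st}-P|\le8\cdot2^{-n}e^{-X}W,\qquad P^\#\le2e^{-X}W .
\]

Next, let $y_j$ be the integer power of $2$ with $y_j\le\theta\rho_j<2y_j$. Put
$Z_j=4K^2y_j$ and $q=1-1/(48K^2)$. On $\Omega\cap\Omega_j$ we have
$y_j/2\le\theta p\le2y_j$ and $|z|^2\le2K^2\theta^2p^2\le Z_j\theta p$. Hence
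\[
|z-Z_j|^2\le Z_j^2-Z_j\theta p\le Z_j^2\Bigl(1-\frac1{8K^2}\Bigr)\le(q^3Z_j)^2 .
\]
In the disk $|\zeta-Z_j|\le qZ_j$ we have $\re\zeta\ge y_j/12$, so
$|e^{-\zeta r}|\le Y$. Lemma~\ref{interp} gives a sum
$Q=\sum_{l=1}^n\beta_l(\xi)e^{-z_{jl}r}$, whose exponents depend on $j$ only
through $y_j$, with
\[
|e^{-zr}-Q|\le CK^4q^nY,\qquad Q^\#\le CK^2Y .
\]
Define $S$ by restricting \eqref{rep} to $\Omega$ and replacing $e^{-st-zr}$ by
$PQ$. This is a sum of the form \eqref{sum}, with $n^2$ terms for each
$j=0,\dots,J$.

\emph{Step 3: two Gaussian estimates.} Fix $t\in[\delta,T]$. Let $\bbP$, $\bbE$
and $\|\cdot\|_m$ refer to the probability measure
$(t/\pi)^{d/2}e^{-t|\xi|^2}d\xi$. Then $\bbE e^{\lambda X}=(1-\lambda)^{-a}$ for
$\lambda<1$. In particular, $\bbE e^{\lambda|X-a|}\le2e^{\lambda^2a}$ for
$0\le\lambda\le1/2$.

On $\Omega_j$ with $j\ge1$ we have $0\le\rho_j^2t-X\le3\theta X$, so
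\[
\log W=\theta^2X+25\theta|\rho_j^2t-a|\le76\theta^2a+26\theta|X-a| .
\]
The contribution of $\bbR^d\setminus\Omega_0$ to $\bbE W^4$ is therefore at most
$2\exp((304+104^2)\theta^2a)\le2e^\kappa$. On $\Omega_0$ we have
$\log W\le11\rho_0^2T$, while
$\bbP(\Omega_0)\le e^{\rho_0^2T}\bbE e^{-X}=e^{\rho_0^2T}2^{-a}$. The contribution
of $\Omega_0$ is thus at most $e^{0.18(\kappa+d)}2^{-d/2}\le e^\kappa$. We
conclude that
\begin{equation}\label{W}
\bbE W^4\le3e^\kappa .
\end{equation}

Next, $\bbP(|\xi|>\rho_J)\le2^ae^{-\rho_J^2\delta/2}\le e^{-AL/2}$. The set
$\{|\xi_1|>K\theta|\xi|\}$ is empty if $K\theta=1$. Otherwise $\kappa+d>2AL$, so
$d\ge\kappa$ and $d(K\theta)^2\ge AL$. For $0\le u<1$, the cap $\{\xi_1\ge u\}$
of the unit sphere in $\bbR^d$ has normalized measure at most $e^{-du^2/2}$
\cite[Lemma 2.2]{ball}. In both cases, then,
\begin{equation}\label{bad}
\bbP(\bbR^d\setminus\Omega)\le3e^{-AL/2}.
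\end{equation}

\emph{Step 4: the error.} We have $|e^{-st-zr}|\le e^{-X}WY$ everywhere, and
$|e^{-st-zr}-PQ|\le CK^4q^ne^{-X}WY$ on $\Omega$. For large $A$,
$K^4q^n\le e^{4K-AKL/48}\le e^{-AL/100}$. H\"older's inequality, \eqref{W} and
\eqref{bad} give
\begin{align*}
\frac{|G_d-S|}{G_d(0,t)}
&\le C\bigl(K^4q^n+\bbP(\bbR^d\setminus\Omega)^{1/4}\bigr)\|W\|_4\|Y\|_2\\
&\le Ce^{L/4-AL/100}\|Y\|_2 ,
\end{align*}
with $C$ independent of $A$. Clearly $\|Y\|_2\le1$. If $d\ge3$, then
$\bbE X^{-1}=1/(a-1)$ and $\theta^2(a-1)\ge c$. Since $Y\le24/(\theta|\xi|r)$,
we then also have $\|Y\|_2\le C\sqrt t/r$. Both error bounds follow once $A$ is
large enough. In the same way, $S^\#\le CK^2e^{\kappa/4}G_d(0,t)$.

\emph{Step 5: the count.} Put $\ell_\kappa=\ell+\log(L/\kappa)$. By the
definition of $J$, $\log(\rho_J/\rho_0)\le C\ell_\kappa$. Hence
$J+1\le C\ell_\kappa/\theta$, and $y_0,\dots,y_J$ take at most $C\ell_\kappa$
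values. It follows that
\begin{equation}\label{countd}
N\le C\ell_\kappa n^2/\theta,\qquad M_t\le C\ell_\kappa n/\theta,\qquad
M_x\le C\ell_\kappa n .
\end{equation}
For $\kappa=L$ we have $\ell_\kappa=\ell$, $K\le C$ and $n\le CL$, which proves
the theorem.
\end{proof}

\begin{remark}
In \cite{jgw}, the absence of serious cancellation was checked numerically.
Taking $\kappa=1$ in Theorem~\ref{upper1} and in the proof above gives
$S^\#\le Cd\,G_d(0,t)$, uniformly in $\epsilon$, $\delta$ and $T$. For fixed $d$,
\eqref{count1} and \eqref{countd} show that the only effect on the orders of
$N$, $M_t$ and $M_x$ is to replace $\ell$ by $\ell+\log L$.
\end{remark}

\subsection{The double layer heat potential}

The approximation of the double layer kernel in \cite[Theorem 3]{jgw} is valid
for $|x-y|\le R$, and its length grows with $\log R$. The spatial decay of the
error in Theorem~\ref{upperd} gives a scale-invariant estimate on all of
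$\bbR^d$.

\begin{theorem}\label{double}
Let $d\ge1$, and let $S$ be the approximation of $G_{d+2}$ given by
Theorem~\ref{upperd}. Then for all $x,y\in\bbR^d$, unit vectors $n_y$ and
$t\in[\delta,T]$, with $r=|x-y|$,
\[
\Bigl|\frac{\partial}{\partial n_y}G_d(r,t)-2\pi\,(x-y)\cdot n_y\,S(r,t)\Bigr|
\le\epsilon\,\frac{\min(r,\sqrt t)}{2t\,(4\pi t)^{d/2}} .
\]
\end{theorem}

\begin{proof}
The derivative equals $2\pi\,(x-y)\cdot n_y\,G_{d+2}(r,t)$. Multiply the last
estimate of Theorem~\ref{upperd} by $2\pi r$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, $S$ is an arbitrary $\epsilon$-approximation of $G_d$. We write
\[
f(r,t)=t^{-a}e^{-r^2/(4t)},\qquad\tilde f=(4\pi)^aS,
\]
so that $|f-\tilde f|\le\epsilon t^{-a}$. Our starting point is the classical
fact that exponential sums generate Hankel matrices of low rank (see, for
example, \cite{bm1}). Indeed, $\tilde f(r+r',t+t')$ is a sum of $N$ products of
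a function of $(r,t)$ and a function of $(r',t')$. Define
\begin{align*}
\cK(r,t;r',t')&=(4tt')^{a/2}f(r+r',t+t')\\
&=\phi_a\Bigl(\log\frac t{t'}\Bigr)\exp\Bigl(-\frac{(r+r')^2}{4(t+t')}\Bigr),
\end{align*}
and define $\tilde\cK$ from $\tilde f$ in the same way. Then $\tilde\cK$ has rank
at most $N$, and
\begin{equation}\label{Kerr}
|\cK-\tilde\cK|\le\epsilon\,\phi_a(\log(t/t')),\qquad r,r'\ge0,\quad\delta\le t+t'\le T.
\end{equation}
We bound the norm of a matrix by the geometric mean of its largest absolute row
and column sums. We also use the inequality $k!\ge m^ke^{-m}$ several times.
The bounds for fixed $\epsilon$ rest on diagonal dominance across geometrically
spaced scales, a device also used in \cite{kms}.

\subsection{Temporal and spatial exponents}

\begin{theorem}\label{lowerM}
For every $d\ge1$, we have $M_t\ge c\ell\sqrt{L(L+d)}$ and $M_x\ge c\ell L$.
\end{theorem}

\begin{proof}
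\emph{Temporal exponents.} Let $t_j=\frac\delta2e^{jh}$ for $0\le j\le\ell/h$.
The matrix $[\tilde\cK(0,t_i;0,t_j)]$ has rank at most $M_t$. By \eqref{Kerr},
its entries agree with those of $\mathsf T$ in Lemma~\ref{toep} to relative
error $\epsilon$. Whenever it is invertible, $M_t\ge\ell/h$.

If $h=20/\sqrt d$, then \eqref{phi} gives $\phi_a(jh)\le7^{-|j|}$, and the matrix
is strictly diagonally dominant. This proves the claim when $L$ is bounded by
any absolute constant. For large $L$, take $h=B/\sqrt{L(L+d)}$ with $B\ge1$.
Treating $d\le L$ and $d>L$ separately, we find $\psi(\pi/h)\le CL/B$. Fix $B$
so that this is at most $L/2$. The eigenvalues of $\mathsf T$ are then at least
$\epsilon^{1/2}b_a/h$. Since $h\le Bb_a$, the perturbation has norm at most
$\epsilon(B+1)b_a/h$. The matrix is thus invertible once
$\epsilon^{1/2}(B+1)<1$.

\emph{Spatial exponents.} By scaling, we may assume that $\delta=1/4$. Let $V$ be
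the span of the functions $e^{-z_kr}$. For $Q\ge2$, consider the integers
$j\ge0$ with $2Q^{2j}\le T/\delta$. Their number $J$ is at least
$\ell/(4\log Q)$. For each such $j$ and each $v\in[\frac12,1]$, \eqref{approx}
provides $g_{j,v}\in V$ within $\epsilon$ of
$\gamma_{j,v}(r)=\exp(-vQ^{-2j}r^2)$ on $[0,\infty)$.

This error need not decay in $r$, so we separate the scales with test functions
of mean zero. For $0<\eta<1/2$, let
\[
\chi=\eta^{-1}1_{[0,\eta]}-\eta1_{[0,1/\eta]},\qquad\chi_j(x)=Q^{-j}\chi(Q^{-j}x).
\]
The function $\chi$ has integral zero, $L^1$ norm at most $2$, total variation at
most $4/\eta$, and $\int x|\chi|\le1/\eta$. Hence
\begin{equation}\label{conv}
\|\chi_i*\chi_j\|_{L^1}\le4\min(1,\eta^{-2}Q^{-|i-j|}).
\end{equation}
Form a matrix with rows $(i,\rho)$, columns $(j,v)$, and entries
\begin{equation}\label{entry}
\int_0^\infty g_{j,v}(Q^i\rho+x)\,(\chi_i*\chi_j)(x)\,dx ,\qquad 0\le i,j<J,\quad\rho\ge0.
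\end{equation}
Its rank is at most $M_x$, because for each exponential $e^{-zr}$ the integral
splits into a row factor and a column factor. If $i=j$ and $g_{j,v}$ is replaced
by $\gamma_{j,v}$, the entry becomes $e^{-v\rho^2}+O(\eta)$, since the Gaussian
is Lipschitz and integrable.

First use only $\rho=0$ and $v=1$. For a small fixed $\eta$, the diagonal entries
have modulus at least $1-4\epsilon-C\eta\ge1/2$. The others have modulus at most
$5\eta^{-2}Q^{-|i-j|}$. A large fixed $Q$ makes the matrix invertible, so
$M_x\ge c\ell$.

We may now assume that $L\ge A$ for a large absolute constant $A$. Put
$m=\lfloor L/A\rfloor$, $\eta=e^{-Am}\ge\epsilon$ and $Q^2=2A$. Use the values
$\rho_k=\sqrt{m+k}$ and $v_l=1-l/(2m)$ for $0\le k,l<m$. By Vandermonde's
formula, $D=[e^{-v_l(m+k)}]$ satisfies
\[
|\det D|\ge e^{-m^2}\prod_{k<m}\frac{k!}{(2em)^k}\ge e^{-3m^2}.
\]
Let $U$ be the block triangular matrix whose diagonal blocks equal $D$, whose
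blocks with $i<j$ are given by \eqref{entry} with $\gamma_{j,v}$ in place of
$g_{j,v}$, and whose other blocks vanish. For $i>j$ we have
$\gamma_{j,v}(Q^i\rho_k+x)\le e^{-mQ^2/2}=\eta$. Moreover, the sum of
\eqref{conv} over either index is at most $CAm$. The matrix \eqref{entry}
therefore equals $U+E$, where
\[
\|U\|\le CAm^2,\qquad\|E\|\le CAm^2e^{-Am}.
\]
If $A$ is large, Lemma~\ref{rank} applies with $\alpha=e^{-3m}$ for every
$m\ge1$. It gives $M_x>mJ/2\ge c\ell L$.
\end{proof}

\subsection{The number of terms in higher dimensions}

The second factor of $L$ in \eqref{main} arises because, for $d\ge2$, $f$ is not
annihilated by the one-dimensional heat operator $\cH=\partial_t-\partial_r^2$.
The powers of $\cH$ and of $\partial_r$ then supply two independent families of
test functionals. The next lemma makes this precise at a single scale.

\begin{lemma}\label{single}
Let $d\ge2$, let $m\ge1$ be an integer, and let $0<\eta\le1$. Put $n=m^2$ and
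$\vartheta=\sqrt{m/(m+d)}$. There are real points $(r_i,t_i)$ and $(r_i',t_i')$,
$1\le i\le n$, with
\[
r_i,\,r_i'\in[\sqrt m,3\sqrt m],\qquad
t_i/\eta,\ t_i'\in[1-\vartheta/20,\,1+\vartheta/20],
\]
such that, for an absolute constant $C_0$,
\[
\bigl|\det[\cK(r_i,t_i;r_j',t_j')]\bigr|\ge\bigl(e^{-C_0m}\eta^{2(m+d)}\bigr)^n .
\]
\end{lemma}

\begin{proof}
For $0\le k,j<m$ and $0<\tau\le1$, define the functional
\[
\Lambda^\tau_{kj}\Phi=\tau^k\,\cH^k\partial_r^j
\Bigl[e^{\frac a2(t/\tau-1)}(t/\tau)^{-a/2}\,\Phi(r,t)\Bigr]_{r=2\sqrt m,\ t=\tau}.
\]
Consider the bidisk $|r-2\sqrt m|\le\sqrt m$, $|t/\tau-1|\le\vartheta/20$. There
the factor multiplying $\Phi$ has modulus at most $e^{a\vartheta^2}\le e^m$. For
$p\le m$ and $q\le3m$, Cauchy's estimate bounds $\partial_t^p\partial_r^q$ at the
center by $(20m/(\vartheta\tau))^p(3\sqrt m)^q$ times the maximum on the bidisk.
Expanding $\cH^k$, we obtain
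\begin{equation}\label{normL}
|\Lambda^\tau_{kj}\Phi|\le e^{Cm}(m/\vartheta)^km^{j/2}\max|\Phi| .
\end{equation}

Apply $\Lambda^\eta_{kj}$ to the first pair of variables of $\cK$, and
$\Lambda^1_{k'j'}$ to the second. This gives an $n\times n$ matrix $\mathsf H$
with entries
\[
(4\eta)^{a/2}\eta^k\Bigl(\cH+\frac a{2\eta}\Bigr)^k\Bigl(\cH+\frac a2\Bigr)^{k'}
\partial_r^{j+j'}f(r,t)\quad\text{at }r=4\sqrt m,\ t=1+\eta .
\]
Row and column operations remove the shifts $a/(2\eta)$ and $a/2$ without
changing the determinant. Write $f=t^{-\nu}g$, where $\nu=(d-1)/2$ and
$g=t^{-1/2}e^{-r^2/(4t)}$. Since $\cH\partial_r^jg=0$,
\[
\cH^k\partial_r^jf=f\cdot(-1)^k(\nu)_k\,t^{-k}\cdot g^{-1}\partial_r^jg,\qquad
(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1).
\]
Apart from its row factors, the matrix is thus a Kronecker product of two
Hankel matrices of order $m$. Their determinants follow from
\[
\det[(\nu)_{k+k'}]=\prod_{k<m}k!\,(\nu)_k,\qquad
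\det[g^{-1}\partial_r^{j+j'}g]=\prod_{j<m}\frac{j!}{(-2t)^j}.
\]
The first is the product of the squared norms of the monic Laguerre polynomials
for the weight $x^{\nu-1}e^{-x}/\Gamma(\nu)$. The second comes from expanding
$g(r+x+y)g(r)=g(r+x)g(r+y)e^{-xy/(2t)}$ in $x$ and $y$, which gives a triangular
factorization. Since $1\le t\le2$ and $(4\eta)^{a/2}f\ge\eta^{a/2}e^{-4m}$,
\[
|\det\mathsf H|\ge\prod_{k,j<m}e^{-Cm}\eta^{m+d}\,k!\,(\nu)_k\,j!\,.
\]
Here we use $d\ge2$. It gives $(\nu)_k\ge\max((d/4)^k,2^{-k}k!)\ge e^{-Cm}(m+d)^k$,
and hence
\begin{equation}\label{detH}
|\det\mathsf H|\ge\prod_{k,j<m}e^{-Cm}\eta^{m+d}(m/\vartheta)^{2k}m^j .
\end{equation}

Now write $r_i=\sqrt m(2+x_i)$, $r_i'=\sqrt m(2+x_i')$,
$t_i=\eta(1+\vartheta y_i/20)$ and $t_i'=1+\vartheta y_i'/20$. Let $F$ be the
determinant in the statement, regarded as a function of these $4n$ variables.
By multilinearity, applying one functional at each of the $2n$ points turns $F$
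into $\det\mathsf H$. The unit disk lies in $\mathcal E_3$, so \eqref{normL} and
\eqref{detH} show, in the notation of Lemma~\ref{circles}, that
\[
M_3\ge(e^{-Cm}\eta^{m+d})^n .
\]
On $\mathcal E_9^{4n}$, all variables have modulus at most $5$. Thus
$|r_i+r_j'|\le14\sqrt m$ and $|t_i+t_j'|\ge3/4$. The arguments of $t_i$ and $t_j'$
are at most $\arcsin(\vartheta/4)$ in modulus, so
$|t_i+t_j'|^2\ge(1-\vartheta^2/16)\,|4t_it_j'|$. It follows that
$|\cK|\le e^{Cm}$, and so $M_9\le(ne^{Cm})^n\le e^{Cmn}$. Lemma~\ref{circles}
completes the proof.
\end{proof}

It remains to show that the contributions of different scales add up, even
though the spacing of the scales does not grow with $L$.

\begin{theorem}\label{lowerN}
For every $d\ge2$, we have $N\ge c\ell L^{3/2}\sqrt{L+d}$.
\end{theorem}

\begin{proof}
Since $N\ge M_t$, Theorem~\ref{lowerM} allows us to assume that $L\ge A$ for a
large absolute constant $A$. Let $m=\lfloor L/A\rfloor$, so that
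$\epsilon\le e^{-Am}$. For $\eta$ and $h$ to be chosen, put
\[
J=1+\Bigl\lfloor\frac\ell{2h}\Bigr\rfloor,\qquad
\lambda_i=\frac{20\,\delta\,e^{ih}}{19(1+\eta)},\qquad0\le i<J .
\]
Dilate both sets of points in Lemma~\ref{single} by
$(r,t)\mapsto(\sqrt{\lambda_i}\,r,\lambda_it)$. Every sum $t+t'$ then lies in
$[\delta,\frac{21}{19}\delta e^{\ell/2}]\subset[\delta,T]$. Sampling $\cK$ and
$\tilde\cK$ at these points gives matrices $\mathsf K$ and $\tilde{\mathsf K}$
with $J\times J$ blocks of order $m^2$. Since $\cK$ is invariant under a common
dilation, each diagonal block of $\mathsf K$ is the matrix of
Lemma~\ref{single}. In block $(i,j)$,
\begin{equation}\label{ratio}
|\log(t/t')-(i-j)h-\log\eta|\le\vartheta/5 .
\end{equation}

\emph{Case 1: $d<m$.} Take $\eta=e^{-h}$ with $h\ge1$. By \eqref{ratio},
$\phi_a(\log(t/t'))\le Ce^{-|i-j-1|/2}$ in block $(i,j)$. If $i>j$, then
$r^2\ge m\lambda_i$ and $t+t'\le2.1\,\eta\lambda_i$, so the Gaussian factor of
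$\cK$ is at most $e^{-m/(9\eta)}$. Let $U$ be the block triangular matrix
obtained from $\mathsf K$ by setting the blocks with $i>j$ to zero, and let
$E=\tilde{\mathsf K}-U$. By \eqref{Kerr},
\[
\|U\|\le Cm^2,\qquad\|E\|\le Cm^2\bigl(e^{-Am}+e^{-m/(9\eta)}\bigr).
\]
In Lemma~\ref{rank} we may take $\alpha=e^{-C_0m}\eta^{4m}$. Since $1/\eta$ grows
faster than $\log(1/\eta)$, we can fix a small $\eta$, and then a large $A$, so
that $\|U\|\|E\|<\alpha^2$ for all $m\ge1$. Here $h\le C\vartheta$, because
$\vartheta^2>1/2$.

\emph{Case 2: $d\ge m$.} Take $\eta=1$ and $h=B\vartheta$ with $B\ge16$. For
$i\ne j$, \eqref{ratio} gives $|\log(t/t')|\ge|i-j|h/2$. Since
$\vartheta^2\ge m/(2d)$, \eqref{phi} and Bernoulli's inequality give
\[
\phi_a\Bigl(\log\frac t{t'}\Bigr)\le\Bigl(1+\frac{B^2m}{64d}\Bigr)^{-d|i-j|/2}
\le\Bigl(\frac8B\Bigr)^{m|i-j|}.
\]
Let $U$ be the block diagonal part of $\mathsf K$, and let
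$E=\tilde{\mathsf K}-U$. Then $\|U\|\le m^2$ and
$\|E\|\le Cm^2(e^{-Am}+(8/B)^m)$. For large absolute $A$ and $B$,
Lemma~\ref{rank} applies with $\alpha=e^{-C_0m}$.

In both cases,
$N\ge\operatorname{rank}\tilde{\mathsf K}>m^2J/2\ge c\ell m^2/\vartheta
=c\ell m^{3/2}\sqrt{m+d}$. Since $m\ge L/(2A)$, the theorem follows.
\end{proof}

\subsection{The sharp constant in one dimension}

Sampling at $r=0$, as in the proof of Theorem~\ref{lowerM}, yields about
$\ell L/\pi^2$ terms. We gain one factor of two by pairing temporal samples with
spatial ones, which replaces $\mathsf T$ by a square root. We gain another by
using both kinds of sample in both the rows and the columns.

\begin{theorem}\label{lower1}
Let $d=1$ and $0<\gamma<1/2$. There is a constant $C_\gamma$ such that, whenever
$L\ge C_\gamma$,
\[
N\ge\frac{4(1-\gamma)}{\pi^2}\,\ell L-C_\gamma L .
\]
\end{theorem}

\begin{proof}
In this proof, $c$ and $C$ may depend on $\gamma$. Set
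\[
h=\frac{\pi^2}{2(1-\gamma)L},\quad n=1+\Bigl\lfloor\frac\ell h\Bigr\rfloor,\quad
p=\Bigl\lceil\frac{\gamma L}{12}\Bigr\rceil,\quad\eta=\frac{e^{-12/\gamma}}{20}.
\]
Let $t_j=\frac\delta2e^{jh}$ for $0\le j<n$. Let $I=[r_-,r_+]$, where
$r_-^2=p\delta/(2\eta)$ and $r_+^2=pT/(4\eta)$.

\emph{Step 1: a square root of $\mathsf T$.} Define
$\cA:\bbC^n\to L^2(0,\infty)$ and a matrix $\mathsf C$ by
\[
\cA v(r)=\sum_jv_jt_j^{1/4}f(r,t_j),\qquad
\mathsf C=[(t_it_j)^{1/4}f(0,t_i+t_j)]=\mathsf T/\sqrt2 .
\]
A Gaussian integral gives $\cA^*\cA=\sqrt\pi\,\mathsf C$. By \eqref{phi} and
Lemma~\ref{toep} with $a=1/2$,
\begin{equation}\label{A}
cL^{-1/2}\epsilon^{1-\gamma}\|v\|\le\|\cA v\|\le CL^{1/2}\|v\| .
\end{equation}
Let $\cB v$ be the restriction of $\cA v$ to $I$. Since $p/(4\eta)\ge5L$ and
$t_{n-1}\le T/2$, the Cauchy--Schwarz inequality gives
\[
\int_{r_+}^\infty|\cA v|^2\le2\|v\|^2\sum_je^{-r_+^2/(2t_j)}
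\le2\|v\|^2\sum_{k\ge0}e^{-5L(1+kh)}\le C\epsilon^5\|v\|^2 .
\]
Let $q=\lceil2p/\eta+2L\rceil\le CL$. Let $V_0$ consist of those $v$ for which the
entire function $\cA v$ vanishes to order at least $q$ at $0$. Then
$\dim V_0\ge n-q$. For complex $r$ with $|r|\le er_-$, we have
$|\cA v(r)|\le CL^{1/2}\delta^{-1/4}e^{2p/\eta}\|v\|$. If $v\in V_0$, the Schwarz
lemma improves this by a factor $e^{-q}$ on $[0,r_-]$. Hence
$\|\cA v\|_{L^2(0,r_-)}\le CL\epsilon^2\|v\|$. For large $L$, comparison with
\eqref{A} gives
\begin{equation}\label{B}
\|\cB v\|\ge\tfrac12\|\cA v\|\ge\lambda\|v\|\quad(v\in V_0),\qquad
\lambda=cL^{-1/2}\epsilon^{1-\gamma}.
\end{equation}

\emph{Step 2: a model operator.} On $\bbC^n\oplus L^2(I)$, let
\[
\mathcal M=\begin{pmatrix}\mathsf C&\cB^*\\ \cB&0\end{pmatrix}.
\]
Take $x=(v,w)$ with $w=\cB v_1$ and $v,v_1\in V_0$. The second row gives
$\|\cB v\|\le\|\mathcal Mx\|$. By \eqref{A} and \eqref{B},
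$\|\mathsf Cv\|\le\|\cA\|\|\cA v\|\le CL^{1/2}\|\mathcal Mx\|$. The first row then
gives $\|\cB^*w\|\le CL^{1/2}\|\mathcal Mx\|$. Finally,
$\|w\|^2=\langle\cB^*w,v_1\rangle\le\|\cB^*w\|\|w\|/\lambda$. We conclude that
\begin{equation}\label{M}
\|\mathcal Mx\|\ge cL^{-1}\epsilon^{1-\gamma}\|x\|
\end{equation}
on the space $V_0\oplus\cB V_0$, whose dimension is at least $2(n-q)$.

\emph{Step 3: extrapolation to $t=0$.} The operator $\mathcal M$ is a weighted
Hankel matrix of $f$ at the points $(0,t_j)$ and $(r,0)$, where $f(r,0)=0$ for
$r>0$. We have no information about $\tilde f$ at time $0$, so we must replace
the points $(r,0)$. Let
\[
\tau_i(r)=\frac{\eta r^2}p\Bigl(1+\frac ip\Bigr),\qquad
\omega_i=\prod_{0\le k<p,\ k\ne i}\frac{p+k}{k-i},\qquad0\le i<p .
\]
For $r\in I$, the times $\tau_i(r)$ lie in $[\delta/2,T/2]$. The $\omega_i$ are
the weights for polynomial extrapolation from these times to $0$, and
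$\sum|\omega_i|\le(4p)^{p-1}/(p-1)!\le e^{3p}$. Cauchy's estimate on the circle of
radius $t/2$ about $t$ gives
\[
\frac{|\partial_t^pf(r,t)|}{p!}\le\Bigl(\frac2t\Bigr)^{p+1/2}e^{-r^2/(6t)}
\le\Bigl(\frac{10p}{r^2}\Bigr)^p\frac C{\sqrt{r^2+t}} .
\]
Since $(20\eta)^p\le\epsilon$, the Lagrange remainder formula shows that, for
$r>0$ and $r',t'\ge0$,
\begin{equation}\label{extrap}
\Bigl|\sum_i\omega_if(r+r',\tau_i(r)+t')-f(r+r',t')\Bigr|
\le\frac{C\epsilon}{\sqrt{(r+r')^2+t'}} .
\end{equation}

\emph{Step 4: comparison.} To each index $j$, attach the point mass of weight
$t_j^{1/4}$ at $(0,t_j)$. To each $r\in I$, attach the measure with weights
$\omega_i$ at the points $(r,\tau_i(r))$. Let $\tilde{\mathcal M}$ be the
operator on $\bbC^n\oplus L^2(I)$ whose kernel, at two indices with measures
$\mu$ and $\mu'$, is
\[
\iint\tilde f(r+r',t+t')\,d\mu(r,t)\,d\mu'(r',t').
\]
Its rank is at most $N$.

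Label the index $j$ by $\rho=\sqrt{t_j}$ and the index $r$ by $\rho=r$. Identify
$L^2(I)$ with $L^2(I,dr/r)$ by multiplying by $\sqrt r$. We now use
$|f-\tilde f|\le\epsilon t^{-1/2}$ and $\tau_i(r)\ge cr^2/L$, together with
\eqref{extrap}, which is applied twice in the lower right block. In all four
blocks, the kernel of $\mathcal M-\tilde{\mathcal M}$ is then bounded by
\[
C\epsilon\,e^{6p}L^{1/2}\,\frac{\sqrt{\rho\rho'}}{\rho+\rho'} .
\]
The underlying measure is the counting measure on the points $\sqrt{t_j}$
together with $dr/r$ on $I$. It gives mass at most $CL$ to each interval
$[\rho,2\rho]$. Schur's test therefore yields
\[
\|\mathcal M-\tilde{\mathcal M}\|\le CL^{3/2}\epsilon^{1-\gamma/2}.
\]
For large $L$, this is smaller than the constant in \eqref{M}. Hence
$\tilde{\mathcal M}$ is injective on $V_0\oplus\cB V_0$, and
$N\ge2(n-q)\ge2\ell/h-CL$.
\end{proof}

Theorems \ref{upper1}, \ref{upperd}, \ref{lowerM} and \ref{lowerN} prove
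\eqref{main} and \eqref{modes}. Theorems \ref{upper1} and \ref{lower1} prove
\eqref{sharp}.

\begin{remark}
For $\epsilon=10^{-9}$ and $T/\delta=10^3$, $10^6$, $10^9$, Table 1 of \cite{jgw}
reports $47$, $77$ and $105$ conjugate pairs of exponentials. The leading term of
\eqref{sharp} predicts increments of
$\frac2{\pi^2}\log(10^3)\log(10^9)\approx29$ pairs.
\end{remark}

\section{Applications}\label{sec:appl}

Suppose that $\Gamma$ is stationary. Write the sum in Theorem~\ref{double} as
$\sum_{j,k}w_{jk}e^{-s_jt-z_kr}$, with distinct $s_j$ and distinct $z_k$. The
$M_t\times M_x$ matrix $(w_{jk})$ has at most $N$ nonzero entries. Substitution
in \eqref{history} gives $D_H\approx2\pi\sum_jH_j$, where
\begin{align*}
H_j(x,t)&=\int_0^{t-\delta}e^{-s_j(t-\tau)}\sum_kw_{jk}V_k(x,\tau)\,d\tau,\\
V_k(x,\tau)&=\int_\Gamma e^{-z_k|x-y|}\,(x-y)\cdot n_y\,\sigma(y,\tau)\,ds_y .
\end{align*}
As in \cite{jgw}, each $H_j$ obeys a one-step recurrence. In a fixed dimension,
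a time step therefore requires $O(\ell L)$ surface integrals. At each boundary
point, it also requires $O(\ell L^2)$ operations and $O(\ell L)$ stored history
modes.

Consider $N_S$ boundary points and $N_T$ time steps, with $\delta$ proportional
to the step and $\epsilon$ fixed. Assume, as in \cite{jgw}, that one surface
integral costs $O(N_S\log N_S)$ operations. The total work is then
$O(N_SN_T\log N_S\log N_T)$, without the additional term $N_SN_T\log^2N_T$ of
\cite{jgw}. The storage for the history modes falls from $O(N_S\log^2N_T)$ to
$O(N_S\log N_T)$.

\section{Conclusions}

We have determined the cost of sum-of-exponentials approximation of the heat
kernel up to absolute constants, as a function of the precision, the time
interval and the dimension. The dependence on $\log(T/\delta)$ is linear in
every dimension. A second factor of $\log(1/\epsilon)$ is unavoidable exactly
when $d\ge2$. In one dimension, the trapezoidal rule on a hyperbola is
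asymptotically optimal among all sums \eqref{sum}.

We have not found the leading constant for $d\ge2$. The constants in
Theorem~\ref{upperd} were chosen for ease of proof, and that construction has
not been tested numerically.

\end{document}
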